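\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SG}{\textsc{SampleGreedy}}
\newcommand{\SSt}{\textsc{Sample-Streaming}}

\title{A Short Analysis of Subsampling in\\ Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harshaw, Kazemi, Feldman and Karbasi showed that running a simple algorithm on a random sample of the ground set gives strong guarantees for constrained submodular maximization. We give short, self-contained proofs of both their main theorems.
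In the offline setting, \SG{} has approximation ratios $(p+1)^2/p$, $p+1$ and $p$ for submodular, monotone submodular and linear objectives over a $p$-extendible system.
In the streaming setting, \SSt{} has ratios $4p+2-o(1)$ and $4p$ for submodular and monotone submodular objectives over a $p$-matchoid.
Both theorems follow from the same sampling lemma, and the exchange graphs at the center of the original streaming proof are replaced by one application of Hall's theorem.
The new proof also permits a lower sampling rate, at which the non-monotone streaming ratio improves to $4p+1+\frac{1}{4p-1}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many selection problems in optimization and machine learning ask for a feasible set that maximizes a submodular function. When the function is not monotone, greedy and swapping algorithms can be led astray by elements that look valuable but spoil later choices. Harshaw, Kazemi, Feldman and Karbasi~\cite{HKFK22}, building on~\cite{FHK17,FKK18}, showed that it is enough to hide a random part of the ground set from these algorithms. Their offline algorithm, \SG, runs greedy on the sample. Their streaming algorithm, \SSt, runs the swapping rule of Chekuri, Gupta and Quanrud~\cite{CGQ15} on it. The algorithms take a few lines to state, but their analyses are considerably longer.

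In this paper, we prove the guarantees of both algorithms using two ideas.

The first idea handles the randomness. We give every element, sampled or not, a non-negative \emph{score} that does not depend on its own coin. The sampled optimal elements then carry, in expectation, a $q$ fraction of the score of the optimum, where $q$ is the sampling rate. What remains for each algorithm is a deterministic inequality about a single run.

The second idea handles the matroids in the streaming setting. An element that conflicts with the current solution closes a circuit, and it is the last element of that circuit to arrive. Circuits with distinct last elements have distinct representatives outside any given independent set, by Hall's theorem. Charging each conflict to its representative accounts for evicted and rejected elements together, and no charge ever has to be passed from one element to another.

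\paragraph{Organization.}
Section~\ref{sec:related} discusses earlier proofs and the ideas we borrow, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the theorems and proves the sampling lemma. The offline and streaming proofs follow in Sections~\ref{sec:offline} and~\ref{sec:streaming}, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:tight}, which the proofs do not use, shows that the streaming bounds are tight for $p=1$.

\section{Related Work}\label{sec:related}

The closest work is~\cite{HKFK22} with its two conference versions. The algorithms are theirs, as is the idea of letting the sampled optimal elements pay for the unsampled ones. Like them, we handle non-monotonicity with a lemma of Buchbinder, Feldman, Naor and Schwartz~\cite{BFNS14}, whose short proof we include. Table~\ref{tbl:compare} compares the remaining steps.

In the offline setting, the analysis of~\cite{FHK17,HKFK22} passes to an equivalent algorithm that flips coins lazily while updating a copy of the optimum. Related bookkeeping is used for the deterministic algorithm of~\cite{FHK23}. We fix the sample first, and then use the classical exchange argument for greedy on extendible systems~\cite{Mestre06,CCPV11}. Our score comes from asking whether greedy would select an element if it were added to the sample, a device familiar from distributed submodular maximization~\cite{BENW15,MZ15}.

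In the streaming setting, the swapping rule goes back to Badanidiyuru~\cite{V11} and Chakrabarti and Kale~\cite{CK15}. The analyses of~\cite{CGQ15,FKK18,HKFK22} build an acyclic exchange graph for each matroid and route optimal elements injectively to its sinks. Later treatments also rely on this structure~\cite{HTW20,DFLNZ23}, and we know of no analysis for $p$-matchoids that avoids it. Our weights are the incremental values and exit values of~\cite{CGQ15}. Checking Hall's condition by a rank count is standard for matroids, as in proofs of Brualdi's exchange theorem~\cite{Brualdi69}, and rank arguments have been used for other streaming algorithms~\cite{FLNSZ22,GJS23}. Our streaming score, the excess of a marginal gain over a threshold, resembles the residual gains in the primal-dual analysis of Levin and Wajc~\cite{LW21}.

The recent overview in~\cite{BFLS26} lists the ratio of~\cite{HKFK22} as the best known for non-monotone objectives over general $p$-matchoids in one adversarial-order pass. Theorem~\ref{thm:streaming}(b) improves on it. For a single matroid, a different algorithm achieves $5.206$~\cite{FLNSZ22}, which is better than our $16/3$.

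\begin{table}[t]
\centering\small
\begin{tabular}{p{2.3cm}p{6.6cm}p{4.6cm}}
\toprule
\textbf{Step} & \textbf{Proof in~\cite{HKFK22}} & \textbf{This paper}\\
\midrule
Randomness & Two auxiliary algorithms, two equivalence proofs, conditioning on histories & One identity (Lemma~\ref{lem:sampling})\\[2pt]
Offline charging & Invariants of a random process, and two more lemmas for linear objectives & One inequality for all three classes (Lemma~\ref{lem:greedy})\\[2pt]
Streaming charging & Padding to exactly $p$ matroids, exchange graphs, acyclicity, routing to sinks, monotonicity of weights along paths & Distinct representatives of circuits (Section~\ref{sec:hall})\\
\bottomrule
\end{tabular}
\caption{The main steps of the original analysis and their replacements.}
\label{tbl:compare}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $\cN$ be a ground set of $n$ elements. We write $X+u$ and $X-u$ for $X\cup\{u\}$ and $X\setminus\{u\}$, and $f(u\mid X)=f(X+u)-f(X)$. Throughout, $f\colon 2^{\cN}\to\mathbb{R}_{\ge0}$ is \emph{submodular}, meaning that $f(u\mid X)\ge f(u\mid Y)$ whenever $X\subseteq Y$ and $u\notin Y$. It is \emph{linear} if equality always holds, and \emph{monotone} if all marginal gains are non-negative. For a function $h$ defined on elements, $h(X)$ stands for $\sum_{u\in X}h(u)$.

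The constraint is a non-empty, downward-closed family $\cI\subseteq2^{\cN}$ of \emph{independent} sets, and $k\ge1$ is the largest size of such a set. We fix $\OPT\in\cI$ maximizing $f$. An algorithm has \emph{approximation ratio} $\alpha$ if its output $S\in\cI$ satisfies $\alpha\,\bE[f(S)]\ge f(\OPT)$. We consider two kinds of constraints.
\begin{itemize}
\item $\cI$ is \emph{$p$-extendible} if, whenever $X\subseteq O\in\cI$, $u\notin O$ and $X+u\in\cI$, there is a set $Y\subseteq O\setminus X$ with $|Y|\le p$ and $(O\setminus Y)+u\in\cI$.
\item $\cI$ is a \emph{$p$-matchoid} if there are matroids $(\cN_\ell,\cI_\ell)$, $1\le\ell\le m$, with each element in at most $p$ of the sets $\cN_\ell$, such that $X\in\cI$ exactly when $X\cap\cN_\ell\in\cI_\ell$ for all $\ell$.
\end{itemize}
A \emph{circuit} of a matroid is a minimal dependent set. If $X$ is independent and $X+u$ is not, then $X+u$ contains a unique circuit, which consists of $u$ and all $x\in X$ for which $X-x+u$ is independent. We also use Hall's theorem~\cite{Hall35}: a finite family of finite sets has distinct representatives if, for every $t$, any $t$ of the sets have a union of size at least $t$.

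In the streaming setting the elements arrive in a fixed order $u_1,\dots,u_n$, and each of the $m$ matroids has its own independence oracle. We assume that singletons are independent, since other elements can be dropped on arrival. Following~\cite{HKFK22}, let
\[
f(u_i:X)=f(u_i\mid X\cap\{u_1,\dots,u_{i-1}\})
\qquad\text{and}\qquad
f(U:X)=\sum_{u\in U}f(u:X)\enspace.
\]
By telescoping, $f(X:X)=f(X)-f(\varnothing)$.

Finally, the \emph{sample} $\cN'$ contains each element independently with probability $q$. As in~\cite{HKFK22}, ties are broken by a fixed order.\footnote{The proofs are unchanged if the order depends on the current solution and the arriving element. If it is random and independent of $\cN'$, condition on it.} A run of either algorithm is therefore determined by $\cN'$.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:offline}
Let $\cI$ be $p$-extendible. With $q=1/(p+1)$, \SG{} has approximation ratio $(p+1)^2/p$, and ratio $p+1$ if $f$ is monotone. With $q=1/p$ and linear $f$, it has ratio $p$. In each case it makes $O(nk/p)$ value and independence queries in expectation.
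\end{theorem}

\begin{theorem}\label{thm:streaming}
Let $\cI$ be a $p$-matchoid, $c>0$, $\alpha=(1+c)^2p/c$ and $1/\alpha\le q<1$. Then \SSt{} has approximation ratio $\alpha/(1-q)$, and ratio $\alpha$ if $f$ is monotone. In particular:
\begin{itemize}
\item[(a)] With $q=((1+c)p+1)^{-1}$, the ratio is $2p+2\sqrt{p(p+1)}+1$ for $c=\sqrt{1+1/p}$, and it is $4p$ for $c=1$ and monotone $f$.
\item[(b)] With $c=1$ and $q=1/(4p)$, the ratio is $4p+1+\frac1{4p-1}$, and it is $4p$ for monotone $f$.
\end{itemize}
The algorithm stores $O(k)$ elements. In (a) and (b) it makes $O(km/p)$ value and independence queries per arriving element in expectation.
\end{theorem}

Theorem~\ref{thm:offline} and Theorem~\ref{thm:streaming}(a) are the two main theorems of~\cite{HKFK22}.\footnote{In the arXiv version of~\cite{HKFK22}, the statement of the streaming theorem interchanges the two values of $c$, while its proof uses them as we do. Appendix~\ref{app:tight} shows that the interchanged statement is false.} The streaming guarantees hold after every arrival, since the theorem applies to each prefix of the stream. All the probability we need is in the next lemma.

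\begin{lemma}\label{lem:sampling}
Let $\alpha\ge1/q$, and let $S$ and $A$ be subsets of $\cN'$ determined by $\cN'$. For each $u\in\cN$, let $s(u)\ge0$ be a score determined by $\cN'-u$. Suppose that every outcome satisfies
\begin{equation}\label{eq:goal}
f(A\cup\OPT)\le\alpha f(S)+s(\OPT)-\alpha\,s(\OPT\cap\cN')\enspace.
\end{equation}
Then $\alpha\,\bE[f(S)]\ge(1-q)f(\OPT)$. If $f$ is monotone or $A$ is always empty, then $\alpha\,\bE[f(S)]\ge f(\OPT)$.
\end{lemma}

\begin{proof}
Since $s(u)$ is independent of the event $u\in\cN'$, we have $\bE[s(\OPT\cap\cN')]=q\,\bE[s(\OPT)]$. As $\alpha q\ge1$, taking expectations in~\eqref{eq:goal} gives $\alpha\,\bE[f(S)]\ge\bE[f(A\cup\OPT)]$. This proves the second claim.

The first claim needs $\bE[f(A\cup\OPT)]\ge(1-q)f(\OPT)$, which is the lemma of~\cite{BFNS14}. List $\cN$ as $v_1,\dots,v_n$ in non-increasing order of $q_j=\Pr[v_j\in A]\le q$. Put $q_0=1$, $q_{n+1}=0$ and $F_j=f(\OPT\cup\{v_1,\dots,v_j\})\ge0$. Submodularity gives $f(A\cup\OPT)\ge F_0+\sum_{v_j\in A}(F_j-F_{j-1})$, and hence
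\[
\bE[f(A\cup\OPT)]\ge\sum_{j=0}^n(q_j-q_{j+1})F_j\ge(1-q_1)F_0\ge(1-q)f(\OPT)\enspace.\qedhere
\]
\end{proof}

It remains to choose a score for each algorithm and to verify~\eqref{eq:goal} for a fixed sample.

\subsection{Offline Algorithm: \SG}\label{sec:offline}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\SG~\cite{FHK17,HKFK22}}
Draw the sample $\cN'$, and set $S\gets\varnothing$.\;
\While{some $u\in\cN'\setminus S$ has $S+u\in\cI$ and $f(u\mid S)>0$}{
Add to $S$ such an element with the largest $f(u\mid S)$.\;}
\Return{$S$.}
\end{algorithm}

Let $a_1,\dots,a_t$ be the selected elements in order, and write $S_i=\{a_1,\dots,a_i\}$ and $S=S_t$. To define the score of $u\in\cN$, run the greedy loop on $\cN'+u$. If this run selects $u$, let $s(u)$ be the marginal gain of $u$ at that moment, and otherwise let $s(u)=0$. The score is non-negative and is determined by $\cN'-u$. For a sampled element, the run in question is the actual one. Thus $s(a_i)=f(a_i\mid S_{i-1})$ and $s$ vanishes on $\cN'\setminus S$, which gives
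\begin{equation}\label{eq:scores}
s(S)=f(S)-f(\varnothing)\le f(S)
\qquad\text{and}\qquad
s(\OPT\cap S)=s(\OPT\cap\cN')\enspace.
\end{equation}

\begin{lemma}\label{lem:greedy}
$f(S\cup\OPT)\le f(S)+s(\OPT\setminus S)+p\,s(S\setminus\OPT)$.
\end{lemma}

\begin{proof}
Starting from $O_0=\OPT$, we insert $a_1,\dots,a_t$ one at a time to get independent sets $O_i=(O_{i-1}\setminus Y_i)+a_i$, never removing an element of $S$. If $a_i\in\OPT$, take $Y_i=\varnothing$. Otherwise, since $(O_{i-1}\cap S)+a_i\subseteq S$ is independent, extendibility supplies $Y_i\subseteq O_{i-1}\setminus S$ with $|Y_i|\le p$. Note that $S_i\subseteq O_i$.

Fix $o\in\OPT\setminus S$. The run on $\cN'+o$ agrees with the actual run until it selects $o$. If it does select $o$, it does so on top of a subset of $S$, so $f(o\mid S)\le s(o)$. If it does not, then the two runs coincide, and there are two cases.
\begin{itemize}
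\item If $o\in Y_i$, then $S_{i-1}+o\subseteq O_{i-1}$ is independent, yet $a_i$ was selected. Hence $f(o\mid S)\le f(o\mid S_{i-1})\le s(a_i)$.
\item If $o$ is in no $Y_i$, then $S+o\subseteq O_t$ is independent, yet the run stopped. Hence $f(o\mid S)\le0$.
\end{itemize}
Summing over $o$ and using submodularity,
\[
f(S\cup\OPT)-f(S)\le\sum_{o\in\OPT\setminus S}f(o\mid S)\le s(\OPT\setminus S)+\sum_{i=1}^t|Y_i|\,s(a_i)\enspace,
\]
and the last sum is at most $p\,s(S\setminus\OPT)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:offline}}

By~\eqref{eq:scores}, we have
\[
s(\OPT\setminus S)=s(\OPT)-s(\OPT\cap\cN')
\qquad\text{and}\qquad
s(S\setminus\OPT)\le f(S)-s(\OPT\cap\cN')\enspace.
\]
Substituting these into Lemma~\ref{lem:greedy} gives~\eqref{eq:goal} with $A=S$ and $\alpha=p+1$. For $q=1/(p+1)$, Lemma~\ref{lem:sampling} yields the ratios $(p+1)^2/p$ and $p+1$.

If $f$ is linear, then $f(S\cup\OPT)=f(\OPT)+s(S\setminus\OPT)$, so Lemma~\ref{lem:greedy} becomes
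\[
f(\OPT)\le f(S)+s(\OPT\setminus S)+(p-1)\,s(S\setminus\OPT)\enspace.
\]
The same substitution gives~\eqref{eq:goal} with $A=\varnothing$ and $\alpha=p$. For $q=1/p$, Lemma~\ref{lem:sampling} yields the ratio $p$.

Finally, the algorithm scans $\cN'$ at most $k+1$ times, and $\bE[|\cN'|]=qn\le n/p$. \qed

\subsection{Streaming Algorithm: \SSt}\label{sec:streaming}

Let $S_{i-1}$ be the solution just before $u_i$ arrives. For each $\ell$ such that $(S_{i-1}+u_i)\cap\cN_\ell\notin\cI_\ell$, let $C_{i,\ell}$ be the circuit in this set, and let $x_{i,\ell}$ minimize $f(x:S_{i-1})$ over $x\in C_{i,\ell}-u_i$. Let $U_i$ be the set of these elements $x_{i,\ell}$, so that $(S_{i-1}\setminus U_i)+u_i\in\cI$. This is the set returned by the procedure \textsc{Exchange-Candidate} of~\cite{CGQ15,HKFK22}. It is defined whether or not $u_i$ is sampled.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\SSt~\cite{FKK18,HKFK22}}
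Set $S_0\gets\varnothing$.\;
\For{$i=1,\dots,n$}{
Set $S_i\gets S_{i-1}$, and flip the coin that decides whether $u_i\in\cN'$.\;
\If{$u_i\in\cN'$}{
Compute $U_i$.\;
\lIf{$f(u_i\mid S_{i-1})\ge(1+c)f(U_i:S_{i-1})$}{set $S_i\gets(S_{i-1}\setminus U_i)+u_i$.}}}
\Return{$S_n$.}
\end{algorithm}

Define the \emph{gain}, \emph{price} and \emph{score} of every element by
\[
g(u_i)=f(u_i\mid S_{i-1}),\qquad
\pi(u_i)=f(U_i:S_{i-1}),\qquad
s(u_i)=\max\{0,\;g(u_i)-(1+c)\pi(u_i)\}\enspace.
\]
These depend only on the coins of earlier elements. Let $A=\bigcup_iS_i$ be the set of accepted elements. Then $g\le(1+c)\pi+s$ everywhere, with equality on $A$, and $s$ vanishes on $\cN'\setminus A$. The \emph{weight} of $a\in A$ is $w(a)=f(a:S_j)$, where $S_j$ is the last solution containing $a$.

\begin{observation}\label{obs:weights}
If $a\in S_j$, then $0\le g(a)\le f(a:S_j)\le w(a)$. Moreover, $\pi(a)$ and $s(a)$ lie in $[0,g(a)]$.
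\end{observation}

\begin{proof}
Let $a=u_i$. The set $S_j\cap\{u_1,\dots,u_{i-1}\}$ equals $S_{i-1}$ for $j=i-1$ and can only shrink as $j$ grows. Submodularity therefore gives $g(a)\le f(a:S_j)\le w(a)$. By induction on $i$, every term of $\pi(a)$ is non-negative. The remaining claims follow from $g(a)=(1+c)\pi(a)+s(a)$.
\end{proof}

The next lemma says that the final solution pays for all accepted elements.

\begin{lemma}\label{lem:budget}
$c\,w(A)+s(A)\le(1+c)\bigl(f(S_n)-f(\varnothing)\bigr)$.
\end{lemma}

\begin{proof}
Each element of $A\setminus S_n$ is evicted once, and its weight is the term it contributes to the price of the element that evicts it. Thus $\pi(A)=w(A)-w(S_n)$, and
\[
s(A)=g(A)-(1+c)\pi(A)\le w(A)-(1+c)\bigl(w(A)-w(S_n)\bigr)\enspace.
\]
Now rearrange and use $w(S_n)=f(S_n:S_n)=f(S_n)-f(\varnothing)$.
\end{proof}

The matroids enter only through the following bound on the prices, proved in Section~\ref{sec:hall}.

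\begin{proposition}\label{prop:prices}
$\pi(A\cup\OPT)\le p\,w(A\setminus\OPT)$.
\end{proposition}

\subsubsection{Proof of Theorem~\ref{thm:streaming}}

Let $\lambda=(1+c)p/c\ge1$, so that $\alpha=(1+c)\lambda$. Let $h=c\,w+s$ on $A$, and note that $h\ge(1+c)s$ by Observation~\ref{obs:weights}. Build up $A\cup\OPT$ in arrival order. When $u_i$ is added, all of $S_{i-1}$ is already present, so $f$ grows by at most $g(u_i)$. Therefore
\begin{align*}
f(A\cup\OPT)-f(\varnothing)
&\le(1+c)\,\pi(A\cup\OPT)+s(A\cup\OPT)&&(g\le(1+c)\pi+s)\\
&\le\lambda c\,w(A\setminus\OPT)+s(A\setminus\OPT)+s(\OPT)&&\text{(Proposition~\ref{prop:prices})}\\
&\le\lambda\,h(A)-\lambda\,h(A\cap\OPT)+s(\OPT)&&(\lambda\ge1)\\
&\le\alpha\bigl(f(S_n)-f(\varnothing)\bigr)-\alpha\,s(A\cap\OPT)+s(\OPT)&&\text{(Lemma~\ref{lem:budget}, $h\ge(1+c)s$)}.
\end{align*}
Since $\alpha\ge1$, $f(\varnothing)\ge0$ and $s(A\cap\OPT)=s(\OPT\cap\cN')$, this implies~\eqref{eq:goal} with $S=S_n$. Lemma~\ref{lem:sampling} yields the ratios $\alpha/(1-q)$ and $\alpha$.

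For $c=1$ we have $\alpha=4p$, which gives (b). The rate in (a) is allowed because $\alpha=(1+c)p+\lambda\ge(1+c)p+1$. At this rate,
\[
\frac{\alpha}{1-q}=2p+1+cp+\frac{p+1}{c}\enspace,
\]
which equals $2p+1+2\sqrt{p(p+1)}$ for $c=\sqrt{1+1/p}$.

The algorithm stores only the arriving element and a constant number of subsets of its current solution. An unsampled element costs no queries, and a sampled one costs $O(k)$ queries per matroid. The expected cost per element is thus $O(qkm)$, and $q\le1/p$ in both (a) and (b). \qed

\subsubsection{Proof of Proposition~\ref{prop:prices}}\label{sec:hall}

\begin{lemma}\label{lem:circuits}
In a matroid with a linearly ordered ground set, let $O$ be independent, and let $C_1,\dots,C_r$ be circuits whose last elements are distinct. Then the sets $C_1\setminus O,\dots,C_r\setminus O$ have distinct representatives.
\end{lemma}

\begin{proof}
Let $H$ be the union of any $t$ of the circuits, and add the elements of $H$ one at a time in order. The rank does not increase at the last element of a circuit, so $H$ has rank at most $|H|-t$. As $H\cap O$ is independent, $|H\cap O|\le|H|-t$. In other words $|H\setminus O|\ge t$, which is Hall's condition.
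\end{proof}

Fix $\ell$, and consider the circuits $C_{i,\ell}$ with $u_i\in A\cup\OPT$. In arrival order, the last element of $C_{i,\ell}$ is $u_i$. Lemma~\ref{lem:circuits} with $O=\OPT\cap\cN_\ell$ therefore gives distinct elements $y_{i,\ell}\in C_{i,\ell}\setminus\OPT$. They lie in $(A\setminus\OPT)\cap\cN_\ell$, because $C_{i,\ell}\subseteq S_{i-1}+u_i\subseteq A\cup\OPT$. We claim that
\[
f(x_{i,\ell}:S_{i-1})\le w(y_{i,\ell})\enspace.
\]
If $y_{i,\ell}\ne u_i$, then the left side is at most $f(y_{i,\ell}:S_{i-1})$ by the choice of $x_{i,\ell}$. If $y_{i,\ell}=u_i$, then $u_i\in A$, and the left side is one of the non-negative terms of $\pi(u_i)$. In both cases Observation~\ref{obs:weights} gives the claim.

It follows that $\pi(u_i)\le\sum_\ell w(y_{i,\ell})$ for every $u_i\in A\cup\OPT$, where the sum is over those $\ell$ for which $C_{i,\ell}$ is defined. An element of $A\setminus\OPT$ is a representative at most once in each matroid containing it, and so at most $p$ times in all. Since weights are non-negative, summing over $u_i\in A\cup\OPT$ proves the proposition. \qed

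\section{Conclusion}\label{sec:conclusion}

We derived both theorems of~\cite{HKFK22} from one inequality, which follows offline from the usual greedy exchange argument and in the stream from Hall's theorem. The two results then take the same form. Sampling at rate $1/\alpha$ gives ratio $\alpha$ for monotone objectives and ratio $\alpha^2/(\alpha-1)$ in general, where $\alpha=p+1$ for greedy and $\alpha=4p$ for swapping.

\appendix
\section{Tightness for $p=1$}\label{app:tight}

We show that, for $p=1$, the ratios $\alpha$ and $\alpha/(1-q)$ in Theorem~\ref{thm:streaming} cannot be lowered for any choice of $c$ and $q$. In particular, the values of $c$ in part (a) cannot be interchanged. Doing so gives the monotone ratio $2+3/\sqrt2>4$ and the non-monotone ratio $6>3+2\sqrt2$. The instance uses geometrically growing blocks, as does the tight example for deterministic swapping in~\cite{DFLNZ24}.

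Let $r=1+c$, fix $\eps\in(0,1)$ and an integer $L\ge0$, and let $k$ be large. The constraint is $|X|\le k$. The stream is $B_0,z_0,\dots,B_L,z_L,Z$, where each block $B_j$ has $b=\lceil(1+\eps)k/q\rceil$ elements, each $z_j$ is a single element, and $|Z|=k-L-1$. For a set $X$, put $\beta_j=|X\cap B_j|$, $\zeta_j=|X\cap\{z_j\}|$ and $\gamma=(r-\eps)r^L|X\cap Z|$, and define
\begin{align*}
f_1(X)&=\sum_{j=0}^Lr^j\min\{k,\ \beta_j+k\zeta_j\}+\gamma\enspace,\\
f_2(X)&=\sum_{j=0}^Lr^j\Bigl(\beta_j(1-\zeta_j)+k\zeta_j\,\frac{b-\beta_j}{b-k}\Bigr)+\gamma\,\frac{b-\beta_L}{b-k}\enspace.
\end{align*}
The function $f_1$ is monotone and submodular. The function $f_2$ is a weighted directed cut function, so it is non-negative and submodular.

With probability $1-o(1)$ as $k\to\infty$, every block has at least $k$ sampled elements. On this event the algorithm behaves in the same way for both functions. The first $k$ sampled elements of $B_j$ have gain $r^j$ and price $r^{j-1}$ (price $0$ if $j=0$), so they replace the whole solution. The rest of $B_j$ and $z_j$ have gain at most $r^j$ and price $r^j$, so none of them is accepted. Neither is any element of $Z$, which has gain $(r-\eps)r^L$ and price $r^L$. The output thus has value $kr^L$. Every feasible set has value $O(k)$, so the expected value of the output is $(1+o(1))kr^L$.

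In contrast, the feasible set $\{z_0,\dots,z_L\}\cup Z$ has value $k\sum_{j=0}^Lr^j+(k-L-1)(r-\eps)r^L$ under $f_1$, and $b/(b-k)$ times as much under $f_2$. Letting $k\to\infty$, and then $L\to\infty$ and $\eps\to0$, gives the lower bounds $\frac r{r-1}+r=\alpha$ and $\alpha/(1-q)$ on the two ratios.

\end{document}
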